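\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\ti}{\mathbb{T}^\infty}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TN}{\mathbf{T}_N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spn}{span}
\allowdisplaybreaks

\title[The first Szeg\H{o} theorem for multiplicative Toeplitz matrices]{The first Szeg\H{o} limit theorem for multiplicative Toeplitz matrices with integrable symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

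\begin{abstract}
Let $\TN\varphi=\{\widehat\varphi(j/i)\}_{1\le i,j\le N}$ be the truncated multiplicative Toeplitz matrix of a symbol $\varphi$ on $\ti$. We prove that $(\det\TN\varphi)^{1/N}$ converges for every $\varphi\in L^1_+(\ti)$, and we express the limit as a mean prediction error. This removes the hypothesis $\operatorname{ess\,inf}\varphi>0$ from a theorem of Guo, Li and Zhou. The limit vanishes only for $\varphi=0$. In fact
$$
\|\varphi\|_{1/3}\le(\det\TN\varphi)^{1/N}\le\|\varphi\|_1
$$
for all $N$, and the exponent $1/3$ is optimal. For positive measures in place of functions, we show that the limit need not exist, even if the measure dominates a positive multiple of Haar measure. This answers a question of Balazard in the negative.
\end{abstract}

\maketitle

\section{Introduction}

Let $m_d$ be the normalized Haar measure on $\T^d$. For a finite measure $\mu$ on the unit circle, write $T_n\mu=\{\widehat\mu(j-i)\}_{i,j=0}^{n-1}$. A function $\varphi$ is identified with the measure $\varphi\,dm_1$. The following is the final form, due to Verblunsky, of the first Szeg\H{o} limit theorem (see \cite[Chapter 2]{Sim}).

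\begin{thm}\label{classical}
Let $\mu=\varphi\,dm_1+\mu_s$ be a finite positive measure on $\T$, with $\mu_s$ singular. Then
$$
\lim_{n\to\infty}(\det T_n\mu)^{1/n}=\exp\left(\int_\T\log\varphi\,dm_1\right).
$$
\end{thm}

This paper concerns the multiplicative analogue of Theorem \ref{classical}. Let $p_1<p_2<\cdots$ be the primes, and let $m$ be the normalized Haar measure on $\ti$. For $q=\prod_jp_j^{\alpha_j(q)}\in\Q_+$ put
$$
e_q(z)=\prod_jz_j^{\alpha_j(q)},\qquad z\in\ti .
$$
These are the characters of $\ti$. For a finite measure $\mu$ on $\ti$, set
$$
\widehat\mu(q)=\int_{\ti}\overline{e_q}\,d\mu,\qquad \TN\mu=\{\widehat\mu(j/i)\}_{i,j=1}^N .
$$
When $\mu\ge0$, the multiplicative Toeplitz matrix $\TN\mu$ is the Gram matrix of $e_1,\dots,e_N$ in $L^2(\mu)$. We list the eigenvalues of a Hermitian matrix in increasing order, $\lambda_1\le\lambda_2\le\cdots$, and we write $\|\varphi\|_p=(\int|\varphi|^p)^{1/p}$ for all $p>0$.

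If $\{1,\dots,N\}$ is replaced by a multiplicative F{\o}lner sequence, Theorem \ref{classical} carries over unchanged. This was proved for bounded symbols with a positive lower bound in \cite{Bed,NP}, for bounded symbols in \cite{LT}, for integrable symbols in \cite[Theorem 1.7]{GLZ}, and for measures in \cite{Aus}. The sets $\{1,\dots,N\}$ do not satisfy the F{\o}lner condition, and Nikolski and Pushnitski \cite{NP} asked what happens for them. Guo, Li and Zhou proved the following.

\begin{thm}[{\cite[Theorems 1.11 and 1.12]{GLZ}}]\label{glz}
\leavevmode
\begin{enumerate}[(1)]
\item If $\varphi\in L^\infty(\ti)$ is real, then the measures $\frac1N\sum_{j=1}^N\delta_{\lambda_j(\TN\varphi)}$ converge weakly as $N\to\infty$.
\item If $\varphi\in L^1_+(\ti)$ and $\operatorname{ess\,inf}\varphi>0$, then $(\det\TN\varphi)^{1/N}$ converges.
\end{enumerate}
\end{thm}

\noindent
Earlier, Balazard \cite[Question 1]{Bal} had asked whether $(\det\TN\mu)^{1/N}$ converges whenever all the matrices $\TN\mu$ are positive definite. He identified the upper limit as the exponential of a logarithmic mean. He also proved convergence in special cases, including the multiplicative coefficients studied by Hilberdink \cite{Hil}.

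We show that the answer is positive for all absolutely continuous measures and negative in general. We begin with an inequality for a single determinant.

\begin{thm}\label{bound}
For every $\varphi\in L^1_+(\ti)$ and every $N\ge1$,
\begin{equation}\label{bound_eq}
\|\varphi\|_{1/3}\le(\det\TN\varphi)^{1/N}\le\|\varphi\|_1 .
\end{equation}
If $p>1/3$, there is no $c>0$ such that $\limsup_N(\det\TN\varphi)^{1/N}\ge c\|\varphi\|_p$ for all $\varphi\in L^1_+(\ti)$.
\end{thm}

\noindent
The upper bound is contained in \cite[Theorem 1.6]{GLZ}. The lower bound proved there is $\exp\int\log\varphi\,dm$, which is at most $\|\varphi\|_{1/3}$ and is zero as soon as $\varphi$ vanishes on a set of positive measure.

To state the main theorem, let $\omega=(\omega_1,\omega_2,\dots)$ be independent random variables with
$$
\mathbb P(\omega_j=l)=(1-p_j^{-1})\,p_j^{-l},\qquad l=0,1,2,\dots .
$$
This is the limiting law of the exponents in the factorization of a random integer. Define the random past
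$$
\mathcal P(\omega)=\spn\{e_q:\ q<1,\ \alpha_j(q)\ge-\omega_j\text{ for all }j\}.
$$

\begin{thm}\label{main}
Let $\varphi\in L^1_+(\ti)$, $\varphi\ne0$. Then the limit
$$
\Delta(\varphi)=\lim_{N\to\infty}(\det\TN\varphi)^{1/N}
$$
exists and is strictly positive, and
\begin{equation}\label{formula}
\log\Delta(\varphi)=\E\,\log\inf_{f\in\mathcal P(\omega)}\int_{\ti}|1-f|^2\varphi\,dm .
\end{equation}
With $\Delta(0)=0$, the function $\Delta$ is continuous on $L^1_+(\ti)$.
\end{thm}

\noindent
The right side of \eqref{formula} is a reformulation of Balazard's logarithmic mean, so the new assertions are convergence, positivity and continuity. With the full past $\spn\{e_q:q<1\}$, the infimum would be $\exp\int\log\varphi\,dm$, by the theorem of Helson and Lowdenslager \cite{HL}. Random pasts appear in a different form in \cite{Aus}.

The obstacle to Theorem \ref{main} is that $o(N)$ very small eigenvalues could affect the determinant. The next theorem rules this out. It also extends Theorem \ref{glz}(1) to integrable symbols, and to test functions that are singular at the origin.

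\begin{thm}\label{eigen}
There is an absolute constant $C_0>0$ with the following property. Let $\varphi\in L^1_+(\ti)$, and let $t,\delta>0$ satisfy $m\{\varphi\ge t\}\ge\delta$.
\begin{enumerate}[(1)]
\item For all $1\le j\le N$,
$$
\lambda_j(\TN\varphi)\ge t\delta\left(\frac{j}{2N}\right)^{C_0/\delta}.
$$
\item Put $\theta=\delta/(2C_0)$. There is a probability measure $\nu_\varphi$ on $(0,\infty)$ such that
$$
\lim_{N\to\infty}\frac1N\Tr f(\TN\varphi)=\int f\,d\nu_\varphi
$$
for every $f\in C(0,\infty)$ with $f(x)=O(x+x^{-\theta})$.
\end{enumerate}
\end{thm}

\noindent
Nothing like (1) holds on the circle. There, if $\varphi$ vanishes on an arc, a positive proportion of the eigenvalues of $T_n\varphi$ tend to zero.

Finally, in contrast with Theorem \ref{classical}, a singular part can destroy convergence.

\begin{thm}\label{counter}
Let $0<\eps<1$. There is a singular probability measure $\mu_s$ on $\ti$ such that, for every $0<t<1$, the measure $\mu=tm+(1-t)\mu_s$ satisfies
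$$
\liminf_{N\to\infty}(\det\TN\mu)^{1/N}=t,\qquad \limsup_{N\to\infty}(\det\TN\mu)^{1/N}\ge t^{\eps}.
$$
The empirical eigenvalue distributions of $\TN\mu$ do not converge either.
\end{thm}

\noindent
Since $\TN\mu\ge tI$ and $\Tr\TN\mu=N$, the numbers $(\det\TN\mu)^{1/N}$ lie in $[t,1]$. Thus they oscillate over almost all of the available range. The proof adapts Besicovitch's construction \cite{Bes} of a set of multiples without a density. Balazard raised the possibility of such an adaptation in \cite[\S6]{Bal}.

Section \ref{sec2} proves Theorem \ref{bound}, starting from a sharp inequality for ordinary Toeplitz determinants. Theorems \ref{eigen} and \ref{main} are proved in Section \ref{sec3}, and Theorem \ref{counter} in Section \ref{sec4}. These three sections are independent of each other. Section \ref{sec5} contains an application to dilated systems.

\section{Proof of Theorem \ref{bound}}\label{sec2}

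We first need an inequality for diffeomorphisms of the circle.

\begin{lem}\label{diffeo}
Let $F:\R\to\R$ be smooth, with $F'>0$ and $F(t+2\pi)=F(t)+2\pi$. Then, for $0<u<2\pi$,
$$
J(u):=\frac1{2\pi}\int_0^{2\pi}\log\frac{\sin\frac12\big(F(t+u)-F(t)\big)}{F'(t)}\,dt\ \ge\ \log\sin\frac u2 .
$$
\end{lem}

\begin{proof}
The substitution $t\mapsto t+u$ gives $J(2\pi-u)=J(u)$, so we may assume $u\le\pi$. Differentiating and then shifting the variable, we get
$$
J'(u)=\frac1{2\pi}\int_0^{2\pi}\frac{F'(t)}2\cot\frac{F(t)-F(t-u)}2\,dt .
$$
A second differentiation and Jensen's inequality give
\begin{equation}\label{ode}
J''(u)=-\frac1{2\pi}\int_0^{2\pi}\frac{F'(t)F'(t-u)}{4\sin^2\frac12\big(F(t)-F(t-u)\big)}\,dt\le-\frac14e^{-2J(u)} .
\end{equation}
Hence $J$ is strictly concave, $J'(\pi)=0$, and $J'>0$ on $(0,\pi)$. On that interval \eqref{ode} yields
$$
\big(4J'^2-e^{-2J}\big)'=8J'\big(J''+\tfrac14e^{-2J}\big)\le0 .
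$$
Put $y=e^J$ and $M=y(\pi)$. Comparison with the value at $\pi$ gives $4J'^2-e^{-2J}\ge-M^{-2}$, that is,
$$
2y'\ge\sqrt{1-y^2/M^2}\qquad\text{on }(0,\pi).
$$
Since $y(0+)=0$, integration gives $M\arcsin(y(u)/M)\ge u/2$ for $0<u\le\pi$. Taking $u=\pi$ shows that $M\ge1$. Therefore $y(u)\ge M\sin(u/2M)\ge\sin(u/2)$, by concavity of the sine.
\end{proof}

\begin{rem}
Apply Lemma \ref{diffeo} to $F(t)=2f(t/2)$ and use Jensen's inequality. For every smooth $f$ with $f'>0$ and $f(t+\pi)=f(t)+\pi$, and for $0<\alpha<\pi$, we obtain
$$
\frac1\pi\int_0^\pi\frac{\sin(f(t+\alpha)-f(t))}{\sqrt{f'(t)f'(t+\alpha)}}\,dt\ge\sin\alpha .
$$
This inequality was conjectured by Tabachnikov \cite{Tab}, who proved a local version of it.
\end{rem}

\begin{prop}\label{circle}
For every $\psi\in L^1_+(\T)$ and $n\ge1$,
$$
\det T_n\psi\ge\left(\int_\T\psi^{1/n}\,dm_1\right)^{n^2}.
$$
\end{prop}

\noindent
Equality holds for constants. The case $n=2$ is an instance of the sharp reversed Hardy--Littlewood--Sobolev inequality \cite{DZ}.

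\begin{proof}
Both sides are continuous on $L^1_+(\T)$ and homogeneous of degree $n$. So we may assume that $\psi$ is smooth and positive and that $\int\psi^{1/n}dm_1=1$. Let $F$ be the inverse function of $x\mapsto\int_0^x\psi(e^{is})^{1/n}ds$. Then $F$ satisfies the hypotheses of Lemma \ref{diffeo}, and $\psi(e^{iF(t)})=F'(t)^{-n}$. In Heine's formula
$$
\det T_n\psi=\frac1{n!}\int_{[0,2\pi]^n}\prod_{j<k}|e^{ix_j}-e^{ix_k}|^2\prod_j\psi(e^{ix_j})\frac{dx_j}{2\pi}
$$
substitute $x_j=F(t_j)$. Since $\prod_jF'(t_j)^{1-n}=\prod_{j<k}(F'(t_j)F'(t_k))^{-1}$, we obtain
$$
\det T_n\psi=\int\prod_{j<k}R(t_j,t_k)\,dP,\qquad
R(s,t)=\frac{\sin^2\frac12(F(t)-F(s))}{F'(s)F'(t)\sin^2\frac12(t-s)} .
$$
Here $P$ is the probability measure $\frac1{n!}\prod_{j<k}|e^{it_j}-e^{it_k}|^2\prod_j\frac{dt_j}{2\pi}$ on $(\R/2\pi\Z)^n$. The function $R$ extends to a positive continuous function on $(\R/2\pi\Z)^2$.

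The measure $P$ is invariant under a common translation of all the $t_j$. Jensen's inequality therefore gives
$$
\log\det T_n\psi\ge\sum_{j<k}\int\left(\frac1{2\pi}\int_0^{2\pi}\log R(t_j+s,t_k+s)\,ds\right)dP .
$$
The inner mean equals $2J(u)-2\log\sin(u/2)$, where $u\in(0,2\pi)$ is congruent to $t_k-t_j$. It is non-negative by Lemma \ref{diffeo}. Thus $\det T_n\psi\ge1$.
\end{proof}

We pass to several variables by slicing. For a finite set $\sigma\subset\Z_+^d$, let $T_\sigma\varphi$ be the Gram matrix of $\{z^\kappa\}_{\kappa\in\sigma}$ in $L^2(\varphi\,dm_d)$. Call $\sigma$ a \emph{lower set} if it is non-empty and contains, with each $\kappa$, every $\kappa'\in\Z_+^d$ such that $\kappa'\le\kappa$ coordinatewise. For the induction it is convenient to treat several lower sets at once.

\begin{prop}\label{lower}
Let $\Sigma$ be a non-empty finite family of finite lower sets in $\Z_+^d$, with repetitions allowed, and let $M=\sum_{\sigma\in\Sigma}|\sigma|$. Suppose that $\tau\ge1$ and
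\begin{equation}\label{tau}
\sum_{\sigma\in\Sigma}\sum_{\kappa\in\sigma}(2\kappa(j)+1)\le\tau M,\qquad j=1,\dots,d .
\end{equation}
Then $\prod_{\sigma\in\Sigma}\det T_\sigma\varphi\ge\|\varphi\|_{1/\tau}^M$ for every $\varphi\in L^1_+(\T^d)$.
\end{prop}

\begin{proof}
By continuity we may assume that $\varphi$ is smooth and positive. We use induction on $d$. For $d=0$ the symbol is a number, each $\sigma$ is a single point, and equality holds. For $d\ge1$ write the variable as $(z,w)\in\T^{d-1}\times\T$.

Fix $\sigma\in\Sigma$ and write
$$
\sigma=\{(\beta_i,l):\ 1\le i\le r,\ 0\le l<n_i\},\qquad n_1\ge\dots\ge n_r\ge1,
$$
with distinct $\beta_i\in\Z_+^{d-1}$. Let $\psi_i(w)$ be the squared distance from $z^{\beta_i}$ to $\spn\{z^{\beta_k}:k<i\}$ in $L^2(\varphi(\cdot,w)\,dm_{d-1})$. It is a smooth positive function of $w$. For $0\le l<n_1$, the slice $\sigma^l=\{\beta_i:n_i>l\}$ is a lower set and an initial segment of $\beta_1,\dots,\beta_r$. A Gram determinant is the product of the successive squared distances, so
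\begin{equation}\label{slices}
\prod_{l<n_1}\det T_{\sigma^l}\varphi(\cdot,w)=\prod_{i}\psi_i(w)^{n_i}.
\end{equation}

Now order the monomials $z^{\beta_i}w^l$ first by $i$ and then by $l$. Subtracting from $z^{\beta_i}w^l$ a linear combination of its predecessors gives a function
$$
Q(w)z^{\beta_i}+\sum_{k<i}Q_k(w)z^{\beta_k},
$$
where $Q$ is monic of degree $l$. Integrating first in $z$, we see that its squared norm in $L^2(\varphi\,dm_d)$ is at least $\int|Q|^2\psi_i\,dm_1$. The product over $l<n_i$ of the minima of these integrals is $\det T_{n_i}\psi_i$. Hence, by Proposition \ref{circle},
\begin{equation}\label{schur}
\det T_\sigma\varphi\ge\prod_i\det T_{n_i}\psi_i\ge\prod_i\left(\int_\T\psi_i^{1/n_i}\,dm_1\right)^{n_i^2}.
\end{equation}

From now on let $i$ run over the indices arising from all $\sigma\in\Sigma$, and put $S=\sum_in_i^2$. Since $n^2=\sum_{l<n}(2l+1)$, condition \eqref{tau} with $j=d$ says that $S\le\tau M$. The family of all the slices $\sigma^l$ has total size $M$ and satisfies \eqref{tau} for $j<d$. By \eqref{slices} and the induction hypothesis,
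$$
\prod_i\psi_i(w)^{n_i}\ge g(w)^M,\qquad\text{where }g(w)=\|\varphi(\cdot,w)\|_{1/\tau}.
$$
Multiply \eqref{schur} over $\Sigma$ and apply H\"older's inequality with the weights $n_i^2/S$. This gives
$$
\prod_{\sigma\in\Sigma}\det T_\sigma\varphi\ge\left(\int_\T\prod_i\psi_i^{n_i/S}\,dm_1\right)^S\ge\|g\|_{M/S}^M\ge\|g\|_{1/\tau}^M=\|\varphi\|_{1/\tau}^M. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
The upper bound is the inequality of arithmetic and geometric means, since $\Tr\TN\varphi=N\|\varphi\|_1$. For the lower bound we may assume, by continuity in $L^1$, that $\varphi$ depends only on the first $d$ variables, where $p_d\ge N$. The set $\{(\alpha_1(n),\dots,\alpha_d(n)):n\le N\}$ is a lower set, and
$$
\sum_{n\le N}(2\alpha_j(n)+1)=N+2\sum_{l\ge1}\left\lfloor\frac N{p_j^l}\right\rfloor\le N+\frac{2N}{p_j-1}\le3N .
$$
So Proposition \ref{lower} applies with $\tau=3$.

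For optimality, let $\varphi$ be the indicator function of $\{|\arg z_1|\le\pi\eps\}$, where $0<\eps<1$. Let $n=2^lb$ with $b$ odd. The function $(z_1-1)^le_b$ differs from $e_n$ by a combination of $e_1,\dots,e_{n-1}$, and its squared norm in $L^2(\varphi\,dm)$ is at most $\eps(\pi\eps)^{2l}$. As $\frac1N\sum_{n\le N}\alpha_1(n)\to1$, it follows that
$$
\limsup_{N\to\infty}(\det\TN\varphi)^{1/N}\le\pi^2\eps^3 .
$$
On the other hand $\|\varphi\|_p=\eps^{1/p}$. Letting $\eps\to0$ proves the last assertion.
\end{proof}

\section{Proofs of Theorem \ref{eigen} and Theorem \ref{main}}\label{sec3}

Let $f_1,\dots,f_j\in\spn\{e_1,\dots,e_N\}$ be orthonormal in $L^2(m)$, and put
\begin{equation}\label{kernel}
K=\frac1N\sum_{i=1}^j|f_i|^2,\qquad \eta=\int_{\ti}K\,dm=\frac jN .
\end{equation}
Bessel's inequality shows that $0\le K\le1$. We shall prove that $K$ cannot be very small on a large set. The starting point is that the Fourier coefficients of $K$ decay uniformly in $N$. For $q=a/b$ in lowest terms, write $\operatorname{ht}(q)=\max(a,b)$.

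\begin{lem}\label{height}
We have $\sum_{q\in\Q_+}\operatorname{ht}(q)\,|\widehat K(q)|^2\le\eta$.
\end{lem}

\begin{proof}
We can write $NK=\sum_{a,b\le N}\Pi_{a,b}\,e_{a/b}$, where $\Pi$ is the matrix of an orthogonal projection of rank $j$. For $q=a/b$ in lowest terms, the Cauchy--Schwarz inequality gives
$$
|\widehat K(q)|^2=\frac1{N^2}\Bigg|\sum_{l\le N/\operatorname{ht}(q)}\Pi_{la,lb}\Bigg|^2\le\frac1{N\operatorname{ht}(q)}\sum_{l\le N/\operatorname{ht}(q)}|\Pi_{la,lb}|^2 .
$$
Multiply by $\operatorname{ht}(q)$, sum over $q$, and use $\sum_{a,b}|\Pi_{a,b}|^2=j$.
\end{proof}

We next construct a random direction on the torus along which the flow mixes in bounded time, uniformly in the dimension.

\begin{lem}\label{mixing}
For every $d$ there is a random vector $\xi\in\R^d$, with $|\xi_k|\le3\log p_k$ for all $k$, such that for each $t\ge8$ the law of $e^{it\xi}=(e^{it\xi_1},\dots,e^{it\xi_d})$ has density at least $1/2$ with respect to $m_d$.
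\end{lem}

\begin{proof}
Let $l_k=\lfloor3\log p_k\rfloor$, so that $l_k\ge\max(2,2\log p_k)$. Take the $\xi_k$ independent, with $\xi_k$ a sum of $l_k$ independent variables uniform on $[-1,1]$. For $t\ge8$ and an integer $n\ne0$,
$$
|\E\,e^{int\xi_k}|\le|nt|^{-l_k}\le n^{-2}p_k^{-4}.
$$
So $e^{it\xi_k}$ has a density which is at least $1-\frac{\pi^2}3p_k^{-4}$. The product of these numbers is at least $1-\frac{\pi^2}3\sum_{n\ge2}n^{-4}>\frac12$.
\end{proof}

\begin{prop}\label{logK}
There is an absolute constant $C_0>0$ such that every $K$ of the form \eqref{kernel} satisfies
$$
\int_{\ti}\log K\,dm\ge C_0\log\frac\eta2 .
$$
\end{prop}

\begin{proof}
We use the classical two-constants argument along a random complex line. Regard $K$ as a function on $\T^d$, where $p_d\ge N$. Since $K\le1$, the set $A=\{K\ge\eta/2\}$ has measure at least $\eta/2$. Let $Z$ be uniformly distributed on $A$ and independent of the vector $\xi$ of Lemma \ref{mixing}. Consider the random entire function
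$$
h(\zeta)=\sum_q\widehat K(q)\,e_q(Z)\,e^{i\zeta\langle\alpha(q),\xi\rangle},\qquad\alpha(q)=(\alpha_1(q),\dots,\alpha_d(q)).
$$
The sum is finite, and $h(t)=K(Ze^{it\xi})$ for real $t$. In particular
\begin{equation}\label{h0}
h(0)\ge\eta/2 .
\end{equation}
For real $t\ge8$, the law of $Ze^{it\xi}$ has density at least $1/2$. As $\log K\le0$,
\begin{equation}\label{h1}
\E\log|h(t)|\le\frac12\int\log K\,dm,\qquad t\ge8 .
\end{equation}
Next, $|\langle\alpha(q),\xi\rangle|\le6\log\operatorname{ht}(q)$. If $|\operatorname{Im}\zeta|\le1/12$, then Parseval's identity in the variable $Z$ and Lemma \ref{height} give
$$
\E|h(\zeta)|^2\le\frac1{m(A)}\sum_q\operatorname{ht}(q)\,|\widehat K(q)|^2\le2 .
$$
By Jensen's inequality,
\begin{equation}\label{h2}
\E\log|h(\zeta)|\le\tfrac12\log2,\qquad|\operatorname{Im}\zeta|\le1/12 .
\end{equation}

Let $\Omega$ be the slit rectangle $\{|\operatorname{Re}\zeta|<9,\ |\operatorname{Im}\zeta|<1/12\}\setminus[8,9)$, and let $\varpi$ be its harmonic measure at $0$. Then $\gamma=\varpi([8,9])$ is a positive absolute constant. By subharmonicity,
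$$
\log|h(0)|\le\int_{\partial\Omega}\log|h|\,d\varpi .
$$
The integrand is bounded above, so we may take expectations under the integral. Using \eqref{h0}, then \eqref{h1} on the slit and \eqref{h2} on the rest of $\partial\Omega$, we find
$$
\log\frac\eta2\le\frac\gamma2\int\log K\,dm+\frac12\log2 .
$$
Since $\log2\le-\log(\eta/2)$, the proposition follows with $C_0=3/\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eigen}]
(1) The numbers $\lambda_i=\lambda_i(\TN\varphi)$ are the eigenvalues of the quadratic form $\int|f|^2\varphi\,dm$ on $\spn\{e_1,\dots,e_N\}\subset L^2(m)$. Define $K$ by \eqref{kernel}, using orthonormal eigenvectors for $\lambda_1,\dots,\lambda_j$, and let $E=\{\varphi\ge t\}$. Then
$$
\lambda_j\ge\frac1N\sum_{i\le j}\lambda_i=\int_{\ti}K\varphi\,dm\ge t\int_EK\,dm .
$$
As $\log K\le0$, Jensen's inequality and Proposition \ref{logK} give
$$
\int_EK\,dm\ge m(E)\exp\left(\frac1{m(E)}\int_{\ti}\log K\,dm\right)\ge\delta\left(\frac j{2N}\right)^{C_0/\delta}.
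$$

(2) For $\psi\in L^1_+(\ti)$, define a function on $(0,1)$ by
$$
\Lambda_N\psi(x)=\lambda_{\lceil Nx\rceil}(\TN\psi).
$$
It is increasing in $\psi$ by the min--max principle, and its integral is $\int\psi\,dm$. With $\chi=\max(\varphi,\psi)$ we therefore have
\begin{equation}\label{contraction}
\|\Lambda_N\varphi-\Lambda_N\psi\|_{1}\le\int_0^1(2\Lambda_N\chi-\Lambda_N\varphi-\Lambda_N\psi)\,dx=\|\varphi-\psi\|_1 .
\end{equation}
The function $\Lambda_N\psi$ is the quantile function of the empirical eigenvalue distribution of $\TN\psi$. If $\psi$ is bounded, Theorem \ref{glz}(1) shows that $\Lambda_N\psi$ converges almost everywhere and boundedly, hence in $L^1(0,1)$. By \eqref{contraction} and the density of bounded functions, $\Lambda_N\varphi$ converges in $L^1(0,1)$ for every $\varphi\in L^1_+(\ti)$. Call the limit $\Lambda\varphi$, and let $\nu_\varphi$ be its distribution.

By (1),
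\begin{equation}\label{minorant}
\Lambda_N\varphi(x)\ge t\delta\,(x/2)^{C_0/\delta},
\end{equation}
and the same bound holds almost everywhere for $\Lambda\varphi$. Thus $\nu_\varphi$ is carried by $(0,\infty)$, and $f(\Lambda_N\varphi)\to f(\Lambda\varphi)$ in measure. Moreover
$$
|f(\Lambda_N\varphi(x))|\le C\big(\Lambda_N\varphi(x)+x^{-1/2}\big)
$$
with $C$ independent of $N$, so these functions are uniformly integrable. Vitali's theorem gives
$$
\frac1N\Tr f(\TN\varphi)=\int_0^1f(\Lambda_N\varphi)\,dx\longrightarrow\int_0^1f(\Lambda\varphi)\,dx=\int f\,d\nu_\varphi. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\varphi\ne0$, there are $t,\delta>0$ with $m\{\varphi\ge t\}\ge\delta$. Theorem \ref{eigen}(2) with $f=\log$ shows that $\Delta(\varphi)$ exists and that
$$
\log\Delta(\varphi)=\int_0^1\log\Lambda\varphi\,dx>-\infty .
$$

Suppose that $\psi_i\to\varphi$ in $L^1_+(\ti)$. Then $\Lambda\psi_i\to\Lambda\varphi$ in $L^1(0,1)$ by \eqref{contraction}. For large $i$ we have $m\{\psi_i\ge t/2\}\ge\delta/2$, so the functions $\Lambda\psi_i$ have a common minorant of the form \eqref{minorant}. Vitali's theorem gives $\Delta(\psi_i)\to\Delta(\varphi)$. Continuity at $0$ follows from $\Delta(\psi)\le\|\psi\|_1$.

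It remains to prove \eqref{formula}, for which we may assume $\|\varphi\|_1=1$. As in \cite{Bal,GLZ}, we separate the small primes from the large ones. Let $\varphi_k$ be the conditional expectation of $\varphi$ given $z_1,\dots,z_k$. Then $\varphi_k\to\varphi$ in $L^1$, so $\Delta(\varphi_k)\to\Delta(\varphi)$. Let $\N_k$ be the set of positive integers with no prime factor greater than $p_k$. For $a\in\N_k$, let $\rho_k(a)\le1$ be the squared distance from $e_a$ to
$$
\spn\{e_{a'}:\ a'\in\N_k,\ a'<a\}
$$
in $L^2(\varphi\,dm)$. This distance is the same in $L^2(\varphi_k\,dm)$.

Write $n=a(n)b(n)$, with $a(n)\in\N_k$ and $b(n)$ prime to $p_1\cdots p_k$. In $L^2(\varphi_k\,dm)$, characters $e_n$ with different values of $b(n)$ are orthogonal, and multiplication by a character is an isometry. Hence
$$
\frac1N\log\det\TN\varphi_k=\frac1N\sum_{n\le N}\log\rho_k(a(n))=\sum_{a\in\N_k}w_N(a)\log\rho_k(a),
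$$
where $w_N(a)$ is the proportion of $n\le N$ with $a(n)=a$. We have
$$
w_N(a)\le\frac1a,\qquad w_N(a)\to w(a):=\frac1a\prod_{j\le k}\Big(1-\frac1{p_j}\Big).
$$
Since $\Delta(\varphi_k)>0$, Fatou's lemma shows that $\sum_aw(a)|\log\rho_k(a)|<\infty$. So dominated convergence applies. As $w$ is the law of $a_k=\prod_{j\le k}p_j^{\omega_j}$, we obtain
\begin{equation}\label{finitek}
\log\Delta(\varphi_k)=\E\log\rho_k(a_k).
\end{equation}

Dividing by $e_{a_k}$, we see that $\rho_k(a_k)$ is the squared distance in $L^2(\varphi\,dm)$ from $1$ to the span of those $e_q\in\mathcal P(\omega)$ which depend only on $z_1,\dots,z_k$. These spaces increase with $k$, and their union is $\mathcal P(\omega)$. So $\rho_k(a_k)$ decreases to the infimum in \eqref{formula}. Letting $k\to\infty$ in \eqref{finitek}, we get \eqref{formula} by monotone convergence.
\end{proof}

\section{Proof of Theorem \ref{counter}}\label{sec4}

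The measure $\mu_s$ will be the Haar measure of the annihilator of a subgroup $H\subset\Q_+$. Let $R_H(N)$ be the number of cosets of $H$ that meet $\{1,\dots,N\}$, and put
$$
B(H)=\{n\in\N:\ nq\in\N\text{ for some }q\in H\setminus\{1\}\}.
$$
We want $R_H(N)/N$ to oscillate. Besides the prime number theorem and Mertens' estimates, we use the following theorem of Erd\H{o}s \cite{Erd}; see \cite{For} for a sharp quantitative form.

\begin{thm}\label{erdos}
Let $D(Y,u)$ be the density of the set of integers having a divisor in $[Y,Y^{1+u}]$. Then $\lim_{u\to0+}\limsup_{Y\to\infty}D(Y,u)=0$.
\end{thm}

The next lemma produces a group which identifies most integers up to $N$ with many others, but which affects few integers in the long run.

\begin{lem}\label{onescale}
Let $\eps>0$ and $y\ge1$. There are an integer $N>y$ and a subgroup $H$ of the group generated by the primes in $(y,N]$ such that $R_H(N)\le\eps N$ and $B(H)$ has upper density at most $\eps$.
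\end{lem}

\begin{proof}
Fix a large integer $A$, and put
$$
L=A^3,\qquad I=\{A+1,\dots,L\},\qquad\mathcal S=\Big\{S\subset I:\ \Big|\sum_{i\in S}i-L\Big|\le A^2\Big\}.
$$
Let $U=(\Z/A\Z)^{\mathcal S}$. None of these objects depends on $N$, which we take large in terms of $A$ and $y$. Implied constants are absolute.

\smallskip
\emph{The group $H$.} A prime $p$ has \emph{type} $i\in I$ if $N^{(i-1)/L}<p\le N^{i/L}$. Thus the primes having a type are those in $(N^{1/A^2},N]$, and they exceed $y$. Divide the primes of each type into \emph{blocks} of $|U|$ consecutive primes, leaving fewer than $|U|$ primes of that type unused. By the prime number theorem, the ratio of two primes in one block tends to $1$ uniformly as $N\to\infty$. Choose a map $p\mapsto u(p)=(u_S(p))_{S\in\mathcal S}$ which sends each block bijectively onto $U$.

Let $H$ consist of the products $q=\prod p^{v_p}$, taken over the primes lying in blocks, which satisfy the following two conditions.
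\begin{enumerate}[(a)]
\item The sum of the $v_p$ over each block is zero.
\item For each $S\in\mathcal S$, the vector
$$
\Big(\sum_{p\text{ of type }i}v_p\,u_S(p)\Big)_{i\in I}\in(\Z/A\Z)^I
$$
is a multiple of the indicator vector of $S$.
\end{enumerate}
Both conditions are linear in $(v_p)$, so $H$ is a group.

Call $n$ \emph{regular} if it is not divisible by an unused prime and has at most one prime factor of each type, counted with multiplicity. For regular $n$, let $S(n)\subset I$ be the set of types of its prime factors. By Mertens' theorem, the sum of $1/p$ over the primes of type $i$ is $\log\frac i{i-1}+o(1)$ as $N\to\infty$. Hence, for every $x\ge1$, the number of irregular $n\le x$ is at most
\begin{equation}\label{irregular}
x\Big(\sum_{i>A}\frac1{(i-1)^2}+o(1)\Big)\le\frac{2x}A .
\end{equation}

\smallskip
\emph{The number of cosets.} Let $n_0$ be the largest divisor of $n$ composed of primes $p\le N^{1/A^2}$. Then
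$$
\sum_{n\le N}\log n_0\le N\sum_{p\le N^{1/A^2}}\frac{\log p}{p-1}=O\Big(\frac{N\log N}{A^2}\Big).
$$
So all but $O(N/A)$ of the integers $n\le N$ are regular and satisfy $n_0\le N^{1/(2A)}$ and $n\ge N^{1-1/(2A)}$. For such an $n$ we have $N^{1-1/A}\le n/n_0\le N$, whence
$$
\sum_{i\in S(n)}i\ge L-A^2,\qquad\sum_{i\in S(n)}(i-1)\le L .
$$
The second inequality gives $|S(n)|\le A^2$, and therefore $S(n)\in\mathcal S$.

Given $c\in\Z/A\Z$, replace each prime factor $p$ of $n/n_0$ by the prime $p'$ in the same block for which $u(p')-u(p)$ is $c$ in the coordinate $S(n)$ and zero in the other coordinates. As $c$ varies, we obtain $A$ distinct integers in the coset $nH$. They are all at most $2N$ when $N$ is large. So the integers $n$ under consideration lie in at most $2N/A$ cosets, and
\begin{equation}\label{cosets}
R_H(N)=O(N/A).
\end{equation}

\smallskip
\emph{The set $B(H)$.} Let $n$ be a regular integer, of any size, such that $S(n)$ contains no member of $\mathcal S$. Suppose that $q\in H$ and $nq\in\N$. By (a), the integers $n$ and $nq$ have the same number of prime factors in each block. Therefore
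$$
q=\prod_{i\in S(n)}r_i'/r_i,
$$
where $r_i$ is the prime factor of $n$ of type $i$, and $r_i'$ lies in the block of $r_i$. For $S\in\mathcal S$, the vector in (b) has the entries $u_S(r_i')-u_S(r_i)$ for $i\in S(n)$, and its other entries are zero. It is a multiple of the indicator of $S$, and $S\not\subset S(n)$, so it vanishes. Thus $u(r_i')=u(r_i)$ for all $i\in S(n)$, and $q=1$.

Consequently, for every regular $n\in B(H)$ there is $S\in\mathcal S$ with $S\subset S(n)$. We have $|S|\le(L+A^2)/(A+1)=A^2$. So the product of the prime factors of $n$ whose types lie in $S$ is a divisor of $n$ in $[N^{1-2/A},N^{1+1/A}]$. Together with \eqref{irregular}, this bounds the upper density of $B(H)$ by
$$
\frac2A+D\Big(N^{1-2/A},\frac3{A-2}\Big).
$$
By Theorem \ref{erdos} and \eqref{cosets}, the lemma follows on choosing first $A$ and then $N$ large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
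Put $M_0=1$. For $l=1,2,\dots$, let $N_l$ and $H_l$ be given by Lemma \ref{onescale} with $2^{-l-1}\eps$ in place of $\eps$ and with $y=M_{l-1}$. Then choose an integer $M_l>N_l$ so large that $B(H_1)\cup\dots\cup B(H_l)$ has at most $\eps M_l$ elements in $[1,M_l]$. Let $H$ be the group generated by all the $H_l$. Since $H\supset H_l$,
\begin{equation}\label{few}
R_H(N_l)/N_l\to0 .
\end{equation}

Suppose that $n,n'\le M_l$ are distinct and lie in the same coset of $H$. Write $n'/n=\prod_iq_i$ with $q_i\in H_i$. The groups $H_i$ involve disjoint sets of primes, so each $nq_i$ is an integer. Those with $i>l$ involve only primes greater than $M_l$, so $q_i=1$ for $i>l$. Hence $q_i\ne1$ for some $i\le l$, and $n\in B(H_i)$. It follows that at least $(1-\eps)M_l$ cosets meet $\{1,\dots,M_l\}$ in exactly one point. In particular,
\begin{equation}\label{many}
R_H(M_l)\ge(1-\eps)M_l .
\end{equation}

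Let $\mu_s$ be the normalized Haar measure of the compact group
$$
G=\{z\in\ti:\ e_q(z)=1\text{ for all }q\in H\}.
$$
Then $\widehat{\mu_s}$ is the indicator function of $H$. As $H\ne\{1\}$, we have $m(G)=0$, so $\mu_s$ is singular. The matrix $\TN\mu$ is a direct sum of $R=R_H(N)$ blocks, one for each coset. A block of size $s$ has diagonal entries $1$ and off-diagonal entries $1-t$. Its eigenvalues are $t$, with multiplicity $s-1$, and $t+(1-t)s\in[1,s]$. Since the sizes add up to $N$, we get
$$
t^{N-R}\le\det\TN\mu\le t^{N-R}(N/R)^R .
$$
Thus $(\det\TN\mu)^{1/N}$ is always at least $t$. It tends to $t$ along $N_l$ by \eqref{few}, and it is at least $t^\eps$ along $M_l$ by \eqref{many}.

Finally, the empirical eigenvalue distribution tends to the point mass at $t$ along $N_l$. Along $M_l$ it has mass at least $1-\eps$ at the point $1$.
\end{proof}

\section{Gram determinants of dilated systems}\label{sec5}

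Let $\{x_n\}_{n\ge1}$ be an orthonormal basis of a Hilbert space, and define isometries $V_k$ by $V_kx_n=x_{kn}$. For $h=\sum_na_nx_n$ put
$$
G_N(h)=\{\langle V_ih,V_jh\rangle\}_{i,j=1}^N,\qquad\widetilde h=\sum_na_ne_n\in L^2(\ti).
$$
Then $G_N(h)=\TN|\widetilde h|^2$. Truncations of this Gram matrix along F{\o}lner sequences were treated in \cite{NP} and \cite[Section 5]{GLZ}. For the natural truncation we obtain the following, where $d_3(n)$ is the number of ways to write $n$ as an ordered product of three positive integers.

\begin{cor}
For every $h\ne0$, the sequence $(\det G_N(h))^{1/N}$ converges to a positive limit. For every $N$,
$$
\sum_{n=1}^\infty\frac{|a_n|^2}{d_3(n)}\le(\det G_N(h))^{1/N}\le\sum_{n=1}^\infty|a_n|^2 .
$$
\end{cor}

\begin{proof}
The first assertion is Theorem \ref{main} for $\varphi=|\widetilde h|^2$. Theorem \ref{bound} gives
$$
\|\widetilde h\|_{2/3}^2\le(\det G_N(h))^{1/N}\le\|h\|^2 .
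$$
For finite sums, the inequality $\sum_n|a_n|^2/d_3(n)\le\|\widetilde h\|_{2/3}^2$ is a case of the Hardy--Littlewood inequalities for Dirichlet polynomials in \cite{BBSSZ}. It extends to all $h$ by approximation in $L^2$.
\end{proof}

\noindent
With $x_n(s)=\sqrt2\sin\pi ns$, the corollary applies to the periodic dilations $h(s),h(2s),\dots,h(Ns)$ of any non-zero $h\in L^2(0,1)$. With $x_n(w)=w^n$, it applies to the power dilations $h(w),h(w^2),\dots,h(w^N)$ of any non-zero $h\in H^2(\T)$ with $h(0)=0$.

\end{document}
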